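\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}

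\title[A trace identity for generalized Whittaker models]
{Generalized Whittaker models and rational orbit closures via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 20G25}
\keywords{Generalized Whittaker models, wave-front sets, rational nilpotent
orbits, local character expansions}

\begin{document}

\begin{abstract}
Let $\pi$ be an admissible representation of finite length of a connected
reductive group over a finite extension of $\mathbb Q_p$. Deng has shown
that the rational nilpotent orbits for which $\pi$ has a neutral
generalized Whittaker model are exactly those contained in the closed
wave-front set of $\pi$. We give a short proof of both implications,
uniform in $p$, starting from the local character expansion.

The main step concerns the projector $P$ onto a character of a small
compact open subgroup. We compute $\Tr(\pi(u)P)$ for all $u$ in the
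unipotent group defining the model. Near the identity this trace is a
multiple of the Whittaker character. Elsewhere a single commutator shows
that it vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background and main result}

Let $F$ be a finite extension of $\mathbb Q_p$, let $G$ be the group of
$F$-points of a connected reductive $F$-group, and let $\g$ be its Lie
algebra. Choose a nontrivial continuous character $\psi$ of $F$ and a
nondegenerate invariant symmetric bilinear form $B$ on $\g$. Orbits are
always orbits of $G$ on $\g$, and closures refer to the topology defined
by $F$.

An admissible representation $\pi$ of $G$ of finite length assigns two
objects to each nilpotent orbit $\OO$: a coefficient $c_\OO(\pi)$ of the
local character expansion, and a space $\Wh_\OO(\pi)$ of neutral
generalized Whittaker functionals. Both are recalled in
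Section~\ref{sec:setup}. The wave-front set is
\[
 \WF(\pi)=\bigcup_{c_\OO(\pi)\ne0}\overline{\OO}.
\]
The following is \cite[Theorem~1.1]{Deng}.

\begin{theorem}\label{thm:main}
Let $\pi$ be an admissible smooth complex representation of $G$ of finite
length, and let $\OO$ be a rational nilpotent orbit. Then
\[
 \Wh_\OO(\pi)\ne0\quad\Longleftrightarrow\quad\OO\subset\WF(\pi).
\]
\end{theorem}

The implication from left to right, and its converse for the maximal
orbits in $\WF(\pi)$, are due to M{\oe}glin and Waldspurger \cite{MW87}
for odd $p$ and to Varma \cite{Varma14} for $p=2$. G\'omez, Gourevitch
and Sahi obtained the equivalence for $\GL_n$ \cite[Theorem~E]{GGS17}.
For generic representations of $\GL_n$, Liu and Prasad prove directly
that all the models are nonzero \cite[Section~5]{LP26}. To our knowledge,
\cite{Deng} contains the only proof of the general statement.

The purpose of this paper is to give a simpler proof. The one substantial
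theorem it uses is Harish-Chandra's local character expansion. No result
of the five papers just cited is needed.

\subsection{The argument}

Let $f\in\OO$, let $\g=\bigoplus_j\g_j$ be its neutral grading, and let
$U=\exp\uu$ be the unipotent group defining the model. Suppose that
$f\in\WF(\pi)$. A maximal orbit of $\WF(\pi)$ with $f$ in its closure
contains a point $s\in f+\g_{\ge0}$. For a suitable lattice $L$ and small
$t\in F^\times$, the element $t^{-2}s$ defines a character $\chi_t$ of
the group $K_t=\exp(tL)$. Let $P_t$ be the projector onto the
$\chi_t$-eigenspace in $\pi$. The character expansion shows that
$P_t\ne0$.

On $\uu$, the element $t^{-2}s$ defines the same linear form as
$t^{-2}f$, and hence a Whittaker character $\theta_t$ for the orbit
$\OO$. We prove that, for $Y\in\uu$,
\begin{equation}\label{eq:trace-identity}
 \Tr\bigl(\pi(\exp Y)P_t\bigr)=
 \begin{cases}
  \theta_t(\exp Y)\rank P_t,&Y\in tL,\\
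  0,&Y\notin tL.
 \end{cases}
\end{equation}
It follows that no average against $\theta_t^{-1}$ over a compact open
subgroup of $U$ can annihilate the image of $P_t$. Therefore
$\Wh_\OO(\pi)\ne0$.

To prove the vanishing in \eqref{eq:trace-identity} at $u=\exp Y$, we
write down an element $g$ that commutes with $P_t$ and satisfies
$gug^{-1}=uk$, where $k\in K_t$ and $\chi_t(k)\ne1$. The trace is then
equal to $\chi_t(k)$ times itself. This is the classical argument showing
that a faithful irreducible character of a finite Heisenberg group
vanishes off the center.

\subsection{Comparison with the proof of Deng}

We take three ideas from \cite{Deng}. The first is to work at a point $s$
of a maximal orbit lying in a slice through $f$, and to separate this
orbit from the others by scaling \cite[Lemmas~4.1 and~7.1]{Deng}. The
second is that commutation with $s$ is injective on matrices of positive
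weight \cite[Lemma~4.2]{Deng}. The third is to reach a contradiction from
a zero operator with nonzero trace. What we need of these is proved below.

The difference lies in the operator. Deng fixes one compact group $Q$ and
uses the central idempotent attached to a $Q$-invariant set of
frequencies, which rests on the orbit method of Boyarchenko and Sabitova
\cite{BS}. His proof then requires an adapted lattice, an exact
determination of the unipotent elements that intertwine the idempotent,
an average over $Q$, a Fourier formula for convolution with central
measures, and a positivity argument \cite[Sections~3--6]{Deng}. We let
the compact group shrink with $t$, so that a one-dimensional character
suffices. Identity \eqref{eq:trace-identity} replaces all of those steps.
Only the quadratic term of the Baker--Campbell--Hausdorff formula matters,
and the prime $2$ is accounted for by one factor of $2$ in the definition
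of $L$.

\subsection{Relation to the work of M{\oe}glin and Waldspurger}

Testing the character expansion against pairs such as $(K_t,\chi_t)$ is
the method of Rodier \cite{Rodier75} and of M{\oe}glin and Waldspurger.
Lemma~\ref{lem:projector} and Proposition~\ref{prop:forward} are versions
of their arguments in \cite[I.11--I.12]{MW87}, included to make the proof
complete. They attach the character to $f$ itself, take a lattice that is
self-dual modulo the centralizer of $f$, and compare the eigenspaces at
successive levels. This yields the dimension of the model at a maximal
orbit, which we do not reprove. Self-duality is the reason that $p=2$
needs the modifications in \cite{Varma14}. We can do without it because a
trace is invariant under conjugation by everything that normalizes
$(K_t,\chi_t)$, and not only by $K_t$.

\subsection{Organization}

Section~\ref{sec:setup} fixes notation, defines the projectors and proves
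the implication from left to right. Section~\ref{sec:trace} establishes
\eqref{eq:trace-identity}. Section~\ref{sec:conclusion} chooses the point
$s$ and completes the proof.

\section{Models, projectors and the character expansion}\label{sec:setup}

\subsection{Conventions}

Write $\oo$ for the ring of integers of $F$ and $\varpi$ for a
uniformizer. Lattices are $\oo$-lattices of full rank. The models and the
character expansion involve $\psi$ and $B$ only through $\psi\circ B$.
After rescaling both, we may assume that $\psi$ is trivial on $\oo$ and
nontrivial on $\varpi^{-1}\oo$. The dual of a lattice $L\subset\g$ is
$L^\perp=\{\xi\in\g:B(\xi,L)\subset\oo\}$.

Norms on finite-dimensional $F$-spaces are ultrametric, and any two norms
on the same space are equivalent. The symbol $O(r)$ stands for a quantity
of norm at most $Cr$, and $O(t^n)$ means $O(|t|^n)$. The constant $C$ may
depend on the fixed data, including the point $s$ and the lattices chosen
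below. It never depends on $t$ or on an element of $U$. ``For small $t$''
means for all $t\in F^\times$ of sufficiently small absolute value.

We define $\exp$ by the exponential series in a faithful representation.
It commutes with conjugation, converges on nilpotent elements, and is an
analytic isomorphism near $0$. For $X$ and $Z$ near $0$,
\begin{align}
 \log(\exp X\exp Z)&=X+Z+\tfrac12[X,Z]
   +O\bigl(\max(\|X\|,\|Z\|)^3\bigr),\label{eq:BCH}\\
 \Ad(\exp X)Z&=Z+[X,Z]+O\bigl(\|X\|^2\|Z\|\bigr).\label{eq:Ad}
\end{align}
By linearity, \eqref{eq:Ad} holds for all $Z$. For these facts and the
inverse function theorem, see \cite[Part~II]{Serre}.

\subsection{The neutral model}

Fix a nilpotent element $f$. By the Jacobson--Morozov theorem it lies in
an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $[h,f]=-2f$. Let $\gamma$ be
the corresponding cocharacter. For $f=0$, take $e=h=0$ and $\gamma$
trivial; everything below then applies without change.

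For a finite-dimensional representation $V$ of $\g$, write $V_j$ for the
$j$-eigenspace of $h$, and use $V_{>0}$, $V_{\ge i}$, $V_{\le i}$ for the
corresponding sums. By the representation theory of $\mathfrak{sl}_2$
\cite[Chapter~VIII, \S1]{Bourbaki},
\begin{equation}\label{eq:sl2}
 f:V_j\to V_{j-2}\quad\text{is injective for $j\ge1$ and surjective for
 $j\le1$.}
\end{equation}
On $\g_j$ the operator $\Ad(\gamma(t))$ is multiplication by $t^j$, and
$B(\g_i,\g_j)=0$ unless $i+j=0$. Since $\Ad(\gamma(t))f=t^{-2}f$ and $f$
is arbitrary, every nilpotent orbit is stable under multiplication by
nonzero squares.

Let $\ell\subset\g_1$ be a Lagrangian subspace for the form
$B(f,[\,\cdot\,,\cdot\,])$, and put
\[
 \uu=\ell\oplus\g_{\ge2},\qquad U=\exp\uu,\qquad
 \theta_t(\exp Y)=\psi\bigl(-t^{-2}B(f,Y)\bigr)
 \quad(t\in F^\times,\ Y\in\uu).
\]
We have $B(f,[\uu,\uu])=0$, so each $\theta_t$ is a character of $U$. For
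the orbit $\OO$ of $f$, the neutral generalized Whittaker space is
\[
 \Wh_\OO(\pi)=\Hom_U(\pi,\theta_1),
\]
as in \cite[Section~2.5]{GGS17} and \cite[Section~2.1]{Deng}. Our proof
applies to every choice of $f$, of the triple and of $\ell$. The element
$\gamma(t)$ normalizes $U$, and
$\theta_t(u)=\theta_1(\gamma(t)^{-1}u\gamma(t))$. Composition with
$\pi(\gamma(t))^{-1}$ therefore gives
\begin{equation}\label{eq:rescale}
 \Wh_\OO(\pi)\simeq\Hom_U(\pi,\theta_t)\qquad(t\in F^\times).
\end{equation}

\subsection{The character expansion and the projectors}

The nilpotent orbits are finite in number \cite[Theorem~40]{McNinch} and
locally closed \cite[6.8 and~6.15]{BZ76}. In particular, the relation
$\OO\subset\overline{\OO'}$ is a partial order on them. Each carries a
nonzero positive invariant measure $\mu_\OO$, which is finite on bounded
sets \cite{Rao}. By invariance, nonempty open subsets of $\OO$ have
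positive measure.

From now on $\pi$ is as in Theorem~\ref{thm:main}. Fix Haar measures on
$G$ and $\g$. The local character expansion \cite[Theorem~16.2]{HC},
summed over the composition factors of $\pi$, states that there are a
neighborhood $\mathcal V$ of $0$ in $\g$ and constants $c_\OO(\pi)$ such
that
\begin{equation}\label{eq:expansion}
 \Tr\pi(\phi)=\sum_\OO c_\OO(\pi)\int_\OO
 \left(\int_{\mathcal V}\phi(\exp Z)\,\psi(-B(\xi,Z))\,dZ\right)
 d\mu_\OO(\xi)
\end{equation}
for all $\phi\in C_c^\infty(\exp\mathcal V)$.

Let $s\in\g$, and let $L\subset\g$ be a lattice satisfying
\begin{equation}\label{eq:isotropic}
 B(s,[L,L])\subset2\oo.
\end{equation}
For small $t$, put
\[
 K_t=\exp(tL),\qquad
 \chi_t(\exp Z)=\psi\bigl(-t^{-2}B(s,Z)\bigr)\quad(Z\in tL).
\]
If $X,Z\in tL$, then \eqref{eq:BCH} gives
$\log(\exp X\exp Z)=X+Z+R$ with $R=\frac12[X,Z]+O(t^3)$. For small $t$ we
have $R\in tL$, and $t^{-2}B(s,R)\in\oo$ by \eqref{eq:isotropic}. Thus
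$K_t$ is a compact open subgroup and $\chi_t$ is a smooth character of it.
With $dk$ of total mass one, the operator
\[
 P_t=\int_{K_t}\chi_t(k)^{-1}\pi(k)\,dk
\]
is the projector onto the $\chi_t$-eigenspace of $K_t$ in $\pi$. It has
finite rank by admissibility.

\begin{lemma}\label{lem:projector}
Let $s$ and $L$ satisfy \eqref{eq:isotropic}.
\begin{enumerate}
\item If $s\notin\WF(\pi)$, then $P_t=0$ for small $t$.
\item Suppose that $s$ lies in a nilpotent orbit $\OO'$ with
$c_{\OO'}(\pi)\ne0$, and in the closure of no other orbit with nonzero
coefficient. Then $P_t\ne0$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:expansion} to the function equal to
$\vol(K_t)^{-1}\chi_t^{-1}$ on $K_t$ and to zero elsewhere. The inner
integral is a positive multiple of the indicator function of
$t^{-2}s+t^{-1}L^\perp$. Hence, for some $\kappa_t>0$,
\[
 \rank P_t=\kappa_t\sum_\OO c_\OO(\pi)\,
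 \mu_\OO\bigl(\OO\cap t^{-2}(s+tL^\perp)\bigr).
\]
Recall that $t^2\OO=\OO$. If $s\notin\overline\OO$, then $s+tL^\perp$
misses $\OO$ for small $t$, and the measure in the term indexed by $\OO$
is zero. If $s\in\OO$, it is the measure of a nonempty open subset of
$\OO$, and is positive. Both assertions follow.
\end{proof}

\subsection{The known implication}

\begin{proposition}\label{prop:forward}
If $\Hom_U(\pi,\theta_1)\ne0$, then $f\in\WF(\pi)$.
\end{proposition}

\begin{proof}
Choose $\lambda\in\Hom_U(\pi,\theta_1)$ and $v\in\pi$ with
$\lambda(v)\ne0$. Take $s=f$, and take a lattice
$L=\bigoplus_j(L\cap\g_j)$ so small that \eqref{eq:isotropic} holds and
$\exp L$ fixes $v$. The map
\[
 Y+Z\longmapsto\log(\exp Y\exp Z)\qquad(Y\in\g_{\ge2},\ Z\in\g_{\le1})
\]
has derivative the identity at $0$. Its local inverse has the form
$W\mapsto W+O(\|W\|^2)$, and so maps $tL$ into itself for small $t$. Every
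$k\in K_t$ is therefore a product
\[
 k=\exp Y\exp Z,\qquad Y\in tL\cap\g_{\ge2},\quad Z\in tL\cap\g_{\le1}.
\]
Since $B(f,Z)=0$, we have $\chi_t(k)=\theta_t(\exp Y)$. Since $Z$ has
weights at most one, $\Ad(\gamma(t))^{-1}Z$ lies in $L$, and its
exponential fixes $v$. Consequently
\[
 \lambda\bigl(\pi(\gamma(t)^{-1}k\gamma(t))v\bigr)
 =\theta_t(\exp Y)\lambda(v)=\chi_t(k)\lambda(v).
\]
Integration against $\chi_t^{-1}$ gives
$\lambda\bigl(\pi(\gamma(t))^{-1}P_t\,\pi(\gamma(t))v\bigr)
=\lambda(v)\ne0$. Thus $P_t\ne0$ for small $t$, and
Lemma~\ref{lem:projector}(1) shows that $f\in\WF(\pi)$.
\end{proof}

\section{Commutators and the trace identity}\label{sec:trace}

Throughout this section, $s$ is a fixed point of $f+\g_{\ge0}$. The linear
forms $B(s,\cdot)$ and $B(f,\cdot)$ agree on $\uu$. In particular,
$B(s,[\uu,\uu])=0$.

\subsection{The choice of lattice}

\begin{lemma}\label{lem:injective}
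For every finite-dimensional representation $V$ of $\g$, the map
$s:V_{>0}\to V$ is injective.
\end{lemma}

\begin{proof}
Let $0\ne v\in V_{>0}$, and let $v_j$ be its nonzero component of lowest
weight. As $s-f$ does not lower weights, the component of $sv$ of weight
$j-2$ is $fv_j$. This is nonzero by \eqref{eq:sl2}.
\end{proof}

Choose a lattice $M\subset\g$ with $B(s,[M,M])\subset\oo$, and give $\g$
the maximum norm with respect to a basis of $M$. For $Y\in\uu$, put
\[
 \nu(Y)=\max_{X\in M}\bigl|B(s,[X,Y])\bigr|.
\]
Since $B(s,[X,Y])=-B([s,Y],X)$, Lemma~\ref{lem:injective} for $V=\g$
shows that $\nu$ is a norm on $\uu$. Define the lattice
\begin{equation}\label{eq:lattice}
 L=\{Y\in\uu:\nu(Y)\le1\}+2M.
\end{equation}
By construction,
\begin{equation}\label{eq:pairings}
 B(s,[M,L])\subset\oo,\qquad
 B(s,[L,L])\subset B(s,[\uu,\uu])+2B(s,[M,L])\subset2\oo.
\end{equation}
So \eqref{eq:isotropic} holds. Let $K_t$, $\chi_t$ and $P_t$ be attached
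to this pair $(s,L)$.

\subsection{A uniform estimate}

The next lemma supplies the direction in which we shall conjugate.

\begin{lemma}\label{lem:direction}
There is a constant $C$ with the following property. For every nonzero
$Y\in\uu$, with $T=\Ad(\exp Y)$, there is $X\in\g$ such that
\[
 B(s,T^{-1}X-X)=1,\qquad \|T^{-1}X-X\|\le C,\qquad
 \|X\|\le\max\bigl(C,\nu(Y)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
In each of two cases we choose $X_0\in\g$ for which
$b=B(s,T^{-1}X_0-X_0)$ is nonzero, and we take $X=b^{-1}X_0$.

Suppose first that $Y$ is near $0$. Choose $X_0\in M$ with
$|B(s,[X_0,Y])|=\nu(Y)$. By \eqref{eq:Ad},
\[
 T^{-1}X_0-X_0=[X_0,Y]+O(\|Y\|^2).
\]
The norms $\nu$ and $\|\cdot\|$ on $\uu$ are equivalent. Hence there is a
fixed $\varepsilon>0$ such that, whenever $\|Y\|\le\varepsilon$, we have
$|b|=\nu(Y)$ and $T^{-1}X_0-X_0=O(\nu(Y))$. Thus $X$ has the required
properties.

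Now suppose that $\|Y\|>\varepsilon$. The map $\ad$ is injective on
$\uu$, and $\ad Y=\log T$ is a fixed polynomial in $T-1$ without constant
term. So $\|T-1\|$ is bounded below by a positive constant, and therefore
$\|T\|=O(\|T-1\|)$. Let $\g$ act on $V=\End(\g)$ by commutator with $\ad$.
Then $T-1\in V_{>0}$, and Lemma~\ref{lem:injective} gives
\[
 \|T\|=O(\|S\|),\qquad\text{where }S=[\ad s,T-1]=[\ad s,T].
\]
Choose $A,A'\in M$ maximizing $|B(SA,A')|$. As a function of $S$, this
maximum is a norm on $\End(\g)$. Put
\[
 X_0=[TA,A'],\qquad\text{so that}\qquad T^{-1}X_0=[A,T^{-1}A'].
\]
Invariance of $B$ gives
\[
 b=B(T[s,A],A')-B([s,TA],A')=-B(SA,A'),
\]
and hence $\|T\|=O(|b|)$. Moreover, $T^{-1}$ is the adjoint of $T$ with
respect to $B$, so $\|T^{-1}\|=O(\|T\|)$. It follows that $X_0$ and
$T^{-1}X_0$ are both $O(|b|)$. Thus $X$ and $T^{-1}X$ are bounded
independently of $Y$.
\end{proof}

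\subsection{The trace identity}

\begin{proposition}\label{prop:trace}
For small $t$, identity \eqref{eq:trace-identity} holds for all $Y\in\uu$.
\end{proposition}

\begin{proof}
If $Y\in\uu\cap tL$, then $\pi(\exp Y)P_t=\chi_t(\exp Y)P_t$ and
$\chi_t(\exp Y)=\theta_t(\exp Y)$. This gives the first case.

For the second case, we begin by noting that $\pi(\exp Z)$ commutes with
$P_t$ for every $Z\in tM$. Indeed, for $W\in tL$, formula \eqref{eq:Ad}
gives
\[
 \Ad(\exp Z)W=W+[Z,W]+O(t^3),
\]
and $t^{-2}B(s,[Z,W])\in\oo$ by \eqref{eq:pairings}. So for small $t$,
conjugation by $\exp Z$ preserves $K_t$ and $\chi_t$.

Let $Y\in\uu$ with $Y\notin tL$, and put $u=\exp Y$. By
\eqref{eq:lattice} we have $\nu(Y)>|t|$, that is,
$\nu(Y)\ge|\varpi^{-1}t|$. Fix $a\in\varpi^{-1}\oo$ with $\psi(a)\ne1$.
With $X$ as in Lemma~\ref{lem:direction}, set
\[
 Z=at^2X,\qquad Z'=\Ad(u)^{-1}Z.
\]
Once $|t|\le|\varpi|/C$, the lemma gives
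\[
 \|Z\|\le|t|,\qquad Z'-Z=O(t^2),\qquad B(s,Z'-Z)=at^2.
\]
In particular $Z\in tM$, so $g=\exp Z$ commutes with $P_t$. We have
\[
 gug^{-1}=uk,\qquad\text{where }k=\exp Z'\exp(-Z).
\]
Since $[Z',Z]=[Z'-Z,Z]=O(t^3)$, formula \eqref{eq:BCH} yields
$\log k=Z'-Z+O(t^3)$. All implied constants are independent of $Y$.
Hence, for small $t$ and all such $Y$,
\[
 k\in K_t,\qquad\chi_t(k)=\psi(-a)\ne1.
\]
Conjugating the finite-rank operator $\pi(u)P_t$ by $\pi(g)$, we obtain
\[
 \Tr\bigl(\pi(u)P_t\bigr)=\Tr\bigl(\pi(gug^{-1})P_t\bigr)
 =\Tr\bigl(\pi(u)\pi(k)P_t\bigr)=\psi(-a)\Tr\bigl(\pi(u)P_t\bigr).
\]
The trace is therefore zero.
\end{proof}

\section{Choice of an orbit and proof of the main theorem}
\label{sec:conclusion}

\begin{lemma}\label{lem:choice}
If $f\in\WF(\pi)$, then some point $s\in f+\g_{\ge0}$ satisfies the
hypothesis of Lemma~\ref{lem:projector}(2).
\end{lemma}

\begin{proof}
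Among the orbits that have nonzero coefficient and contain $f$ in their
closure, let $\OO'$ be maximal. If $c_{\OO''}(\pi)\ne0$ and
$\overline{\OO''}$ meets $\OO'$, then
$f\in\overline{\OO'}\subset\overline{\OO''}$, so $\OO''=\OO'$. Thus every
point of $\OO'$ satisfies the hypothesis.

By \eqref{eq:sl2} we have $[\g,f]+\g_{\ge0}=\g$. The map
\[
 G\times\g_{\ge0}\longrightarrow\g,\qquad(g,Z)\longmapsto\Ad(g)(f+Z),
\]
is therefore a submersion at $(1,0)$. Its image contains a neighborhood
of $f$, and so meets $\OO'$. Hence $\OO'$ meets $f+\g_{\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\OO$. As $\WF(\pi)$ is $G$-invariant, it contains $\OO$ exactly
when it contains $f$. Proposition~\ref{prop:forward} is thus the
implication from left to right.

Conversely, let $f\in\WF(\pi)$. Choose $s$ by Lemma~\ref{lem:choice},
define $L$ by \eqref{eq:lattice}, and fix $t$ so small that
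Lemma~\ref{lem:projector}(2) and Proposition~\ref{prop:trace} both apply.
Then $P_t\ne0$.

Suppose that $\Wh_\OO(\pi)=0$. By \eqref{eq:rescale}, the vectors
$\pi(u)w-\theta_t(u)w$, with $u\in U$ and $w\in\pi$, span $\pi$. We now
argue as in the Jacquet--Langlands lemma \cite[2.33]{BZ76}. The image of
$P_t$ is finite-dimensional, so it lies in the span of finitely many of
these vectors. The finitely many elements $u$ involved lie in a compact
open subgroup $J$ of $U$, because conjugation by $\gamma(\varpi)$
contracts $U$ to the identity. For a Haar measure $du$ on $J$, the
operator
\[
 E=\int_J\theta_t(u)^{-1}\pi(u)\,du
\]
annihilates $\pi(u)w-\theta_t(u)w$ whenever $u\in J$. Hence $EP_t=0$. On
the other hand, Proposition~\ref{prop:trace} gives
\[
 \Tr(EP_t)=\int_J\theta_t(u)^{-1}\Tr\bigl(\pi(u)P_t\bigr)\,du
 =\vol\bigl(J\cap\exp(\uu\cap tL)\bigr)\rank P_t>0.
\]
This is a contradiction, so $\Wh_\OO(\pi)\ne0$.
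\end{proof}

\end{document}
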